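# Random walks conditioned on their minimum and final value, without tail assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bansaye and Vatutin found the probability that a random walk with negative drift, finite variance and a locally regularly varying tail stays above a fixed level and ends in a bounded interval. They also decomposed the conditioned path at an early big jump. We prove the asymptotic formula for every aperiodic walk with steps of both signs, with no moment or regularity assumption. We show that the early big jump occurs, with an explicit law, for every aperiodic heavy-tailed walk with negative drift. We then give a necessary and sufficient condition for the decomposition of the entire path. The main tool is a quantitative ballot theorem for a random permutation of a deterministic list of real numbers.

## 1. Introduction and results

Let $X,X_1,X_2,\dots$ be i.i.d. with a non-degenerate law $F$. Put $S_0=0$, $S_n=X_1+\dots+X_n$ and $\tau_x=\inf\{k\ge1:x+S_k<0\}$. For $x,y\ge0$ let
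$$U(x)=1+\sum_{k\ge1}P(S_1,\dots,S_k<0,\ S_k\ge -x),\qquad V(y)=1+\sum_{k\ge1}P(S_1,\dots,S_k\ge0,\ S_k\le y).$$
These are the renewal functions of the strict descending and weak ascending ladder heights. They grow at most linearly. For a bounded interval $I\subset[0,\infty)$ we study
$$E_n=\{\tau_x>n,\ x+S_n\in I\},\qquad Q_n=P(\,\cdot\mid E_n).$$

### 1.1 Previous results

Bansaye and Vatutin [4] assume that $EX=-a<0$, that the variance is finite, that $P(X>u)$ is regularly varying of index $-\beta<-2$, and that $P(u<X\le u+h)\sim h\beta P(X>u)/u$ for every $h>0$. Their Theorem 1 states that
$$P(E_n)\sim b_n\,U(x)\int_I V(y)\,dy,\qquad b_n=\frac{\beta P(X>an)}{an}.\tag{1}$$
Their Theorem 2 states that under $Q_n$ there is a single big jump, at a tight random time. Before it, the path is the walk conditioned to survive. After it, the time-reversed path is an independent walk with step $-X$ conditioned to stay nonnegative.

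The strongest related results I know are the following.

* **Heavy tails and negative drift.** Denisov, Vatutin and Wachtel [8] obtain such local asymptotics, and those of $P(\tau_x=n)$, for subexponential densities and their lattice analogues, under moment and regularity conditions. See also Doney [9] and Xu [20]. Wu and Xu [19] treat Lévy processes with locally regularly varying jumps of any index $\beta>1$. For walks conditioned on the final value only, a one-big-jump description in total variation is due to Armendáriz and Loulakis [3].
* **Oscillating walks.** The analogue of (1) is known in the domain of attraction of a stable law, by work of Alili and Doney [2], Vatutin and Wachtel [18] and Doney [10]; see [5, Section 4]. Tarasov [17] gives expansions under higher moments.
* **Skip-free walks.** Here the cycle lemma gives exact formulas. Janson [13] proves local limit theorems for the associated trees without regularity assumptions.

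Outside the skip-free case, these results all need moment or regularity conditions. We remove those conditions in the regime of [4], where both endpoints stay bounded. Several of the cited papers also treat endpoints growing with $n$, and we do not supersede those parts.

### 1.2 The probability

We use the following aperiodicity convention.

**(A)** Either $F$ is not supported by any set $b+h\mathbb Z$, and then $\mathbb G=\mathbb R$ and $\lambda$ is Lebesgue measure; or $F$ is supported by $\mathbb Z$ with maximal span 1, and then $\mathbb G=\mathbb Z$ and $\lambda$ is counting measure on $\mathbb Z$.

Under (A) we always take $x\in\mathbb G$ and, when using $Q_n$, $\lambda(I)>0$. We put
$$p_n=P(0\le S_n<1).$$
Let $\varphi(\theta)=Ee^{\theta X}\in(0,\infty]$, and consider two conditions.

**(H)** $\varphi(\theta)\ge1$ for all $\theta\in\mathbb R$.

**(N)** $EX\in[-\infty,0)$, and $\varphi(\theta)=\infty$ for all $\theta>0$.

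Condition (N) says only that the drift is negative and the right tail is heavy. By Jensen's inequality, (H) holds under (N), and also when $EX=0$. In general (H) is just a normalisation; see Corollary 2(a).

**Theorem 1.** *Assume (A) and (H). For every $L$, uniformly over $0\le x\le L$ and intervals $I\subset[0,L]$,*
$$\frac n{p_n}\,P(\tau_x>n,\ x+S_n\in I)\longrightarrow U(x)\int_I V\,d\lambda .$$
*Moreover, let $g$ be a Borel function on $[0,\infty)$ with $|g(y)|\le Ce^{-\varepsilon y}$ for some $\varepsilon>0$, and let $g$ be continuous almost everywhere if $\mathbb G=\mathbb R$. Then*
$$\frac n{p_n}\,E[g(x+S_n);\tau_x>n]\longrightarrow U(x)\int_{[0,\infty)} gV\,d\lambda .$$

The hypotheses are invariant under $X\mapsto-X$, so walks staying below a level are covered too. Under the assumptions of [4] we have $p_n/n\sim b_n$ by Corollary 5, which recovers (1).

**Corollary 2.** *Assume (A).*

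*(a) Suppose only that $P(X>0)>0$ and $P(X<0)>0$. Let $\theta_*$ minimise $\varphi$, and let stars refer to the law $e^{\theta_*u}F(du)/\varphi(\theta_*)$. If $\lambda(I)>0$, then*
$$P(E_n)\sim\varphi(\theta_*)^n\,\frac{p_n^*}{n}\,U^*(x)\int_Ie^{\theta_*(x-y)}V^*(y)\,\lambda(dy).$$

*(b) If (N) holds and $\varphi(-\varepsilon)<\infty$ for some $\varepsilon>0$, then $P(\tau_x=n)\sim|EX|\,E\tau_x\,p_n/n$.*

### 1.3 The path

Under (N), $\overline S=\sup_{k\ge0}S_k$ and $E\tau_x$ are finite. Put $c_I=\int_IP(\overline S\le y)\lambda(dy)$. Define independent pairs $(\kappa,\xi)$ and $(Y,\zeta)$ by
$$P\big(\kappa=j,\ (\xi_1,\dots,\xi_{j-1})\in\cdot\big)=\frac{P\big(\tau_x\ge j,\ (X_1,\dots,X_{j-1})\in\cdot\big)}{E\tau_x},\qquad j\ge1,$$
$$P\big(Y\in dy,\ (\zeta_i)_{i\ge1}\in\cdot\big)=c_I^{-1}\mathbf 1_I(y)\,P\big(\overline S\le y,\ (X_i)_{i\ge1}\in\cdot\big)\,\lambda(dy).$$
These are the limit objects of [4]. Given $Y$, the process $Y-\zeta_1-\dots-\zeta_i$ is the reversed walk conditioned to stay nonnegative.

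**Theorem 3.** *Assume (A).*

*(a) Assume (H), and let $\widetilde Q_n$ have density proportional to $(\mathbf 1_IV)(x+S_n)$ with respect to $P$. The laws of the multiset $\{X_1,\dots,X_n\}$ under $Q_n$ and $\widetilde Q_n$ are at total variation distance $o(1)$.*

*(b) Assume (N), and let $\kappa^t=\inf\{i:X_i>t\}$. For $j\ge1$, $m\ge0$, Borel sets $A\subset\mathbb R^{j-1}$ and $B\subset\mathbb R^m$, and any interval $J\subset I$,*
$$\begin{aligned}\lim_{t\to\infty}\lim_{n\to\infty}Q_n\big(&\kappa^t=j,\ (X_1,\dots,X_{j-1})\in A,\ x+S_n\in J,\ (X_n,\dots,X_{n-m+1})\in B\big)\\&=P(\kappa=j,\ \xi\in A)\;P\big(Y\in J,\ (\zeta_1,\dots,\zeta_m)\in B\big).\end{aligned}$$

For integer walks with a fixed endpoint, (a) says that the barrier has asymptotically no effect on the multiset of steps. Part (b) says that the early big jump, its time, and both ends of the path are as in [4], however irregular the tail is. For example, one may take $P(X=2^k)=c4^{-k}$ for $k\ge0$, with $c$ small and the remaining mass shared between $-1$ and $-2$. This law is not even long-tailed.

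The decomposition of the *entire* path does need a condition, which we identify exactly. Let $\kappa_n$ be the first index at which $\max_{i\le n}X_i$ is attained. Put
$$\widehat X^n=(X_1,\dots,X_{\kappa_n-1},\,X_n,X_{n-1},\dots,X_{\kappa_n+1}),\qquad Z=(\xi_1,\dots,\xi_{\kappa-1},\zeta_1,\zeta_2,\dots).$$

**Theorem 4.** *Under (A) and (N), the following are equivalent.*

*(i) For all $x$ and $I$, the law of $(\kappa_n,\widehat X^n)$ under $Q_n$ and the law of $(\kappa,Z_1,\dots,Z_{n-1})$ are at total variation distance $o(1)$.*

*(ii) For every bounded interval $J$, $\ nF(J-S_{n-1})/p_n\to\lambda(J)$ in $P$-probability.*

Apply (i) to the cells of a fine partition of $I$, whose $Q_n$-probabilities converge by Theorem 1. This gives couplings in which, with probability tending to one,
$$x+S_i=\begin{cases}x+\xi_1+\dots+\xi_i,&i<\kappa,\\ Y+\varepsilon_n-\zeta_1-\dots-\zeta_{n-i},&\kappa\le i\le n,\end{cases}$$
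where $\varepsilon_n\to0$ in probability. The test functions in Theorem 2 of [4] are uniformly continuous under such shifts, so (i) contains that decomposition.

**Corollary 5.** *Assume (A) and $EX=-a\in(-\infty,0)$. Suppose that $F(u+J)\sim\lambda(J)f(u)$ as $u\to\infty$ in $\mathbb G$, for every bounded interval $J$ with $\lambda(J)>0$.*

*(a) Let $f$ be regularly varying of index $-\beta-1$ with $\beta>1$, and let $E|X|^\gamma<\infty$ for some $\gamma>1$. Then $p_n\sim nf(an)$ and (i) holds.*

*(b) Let $f(u)=cu^be^{-u^\alpha}$ with $0<\alpha<1$, and let $EX^2<\infty$. Then (i) holds if and only if $\alpha<1/2$.*

Theorems 1 and 3 apply for all $\alpha\in(0,1)$.

### 1.4 A ballot theorem for deterministic lists

For $v\in\mathbb R^n$ let
$$d(v)=\sup_{J\text{ interval}}\big|\tfrac1n\#\{i:v_i\in J\}-F(J)\big|.$$

**Theorem 6.** *For every non-degenerate $F$ there are $d_0>0$ and $C<\infty$ with the following property. Let $n\ge1$, $x,y\ge0$ and $v\in\mathbb R^n$ satisfy $\sum_iv_i=y-x$ and $d(v)\le d_0$. If $\sigma$ is a uniform random permutation of $\{1,\dots,n\}$, then*
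$$\Big|\,nP\big(x+v_{\sigma(1)}+\dots+v_{\sigma(k)}\ge0\ \text{ for all }k\le n\big)-U(x)V(y)\Big|\le C(1+x+y)^3\Big(d(v)+\frac1n\Big)^{1/7}.$$

Neither (A) nor (H) is assumed here, and there is no bound on the size of the entries. Addario-Berry and Reed [1, Section 4] asked for ballot theorems for general multisets. Theorem 6 gives one, with the exact constant, for bounded sums and lists with $d(v)\to0$.

The other theorems follow because, under (H), conditioning on a bounded final value costs only a factor $e^{-o(n)}$. This is too little to change the empirical law of the steps.

## 2. Proof of Theorem 6

In this section constants depend only on $F$.

### 2.1 Two identities

For $z\in\mathbb R^k$ with partial sums $s_0=0,s_1,\dots,s_k$, put
$$m^-(z)=\max_{0\le i\le k}(-s_i),\qquad m^+(z)=\max_{0\le i\le k}(s_k-s_i),$$
$$\mathcal C_k=\{z\in\mathbb R^k:m^-(z)\le x,\ m^+(z)\le y\}.$$
The set $\mathcal C_k$ is convex. Let $q_k=P((X_1,\dots,X_k)\in\mathcal C_k)$, with $q_0=1$. Splitting the path at its first minimum and reversing the first piece gives
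$$\sum_{k\ge0}q_k=U(x)V(y).\tag{2}$$

We also use Spitzer's combinatorial lemma [15, Theorem 2.2]. Let $v\in\mathbb R^k$, let $\sigma$ be a uniform permutation of $\{1,\dots,k\}$, and write $v_c=\sum_{i\in c}v_i$ for each cycle $c$ of $\sigma$. Then
$$(m^-,m^+)(v_{\sigma(1)},\dots,v_{\sigma(k)})\overset d=\Big(\sum_c(v_c)^-,\ \sum_c(v_c)^+\Big).\tag{3}$$
The lemma is usually stated for one coordinate. The joint form follows because, on each side, the second coordinate minus the first is the constant $\sum_iv_i$.

### 2.2 Anticoncentration

Choose $u\in\mathbb R$ and $\delta,\eta>0$ with $F((-\infty,u])\ge3\eta$ and $F([u+\delta,\infty))\ge3\eta$. Set $d_0=\eta$. Call a number *low* if it is at most $u$, and *high* if it is at least $u+\delta$. Call a list *spread* if its low entries and its high entries each form a fraction at least $\eta$ of it.

**Lemma 7.** *There is $C_0\ge1$ with the following property. Let $1\le k\le N/2$ and $R\ge1$. The sum of $k$ entries sampled without replacement from a spread list of length $N$ lies in a given interval of length at most $R$ with probability at most $C_0R/\sqrt k$. The same bound holds for $S_k$.*

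*Proof.* We may assume $k\ge2$, so that $N\ge4$. Sample $k$ disjoint pairs uniformly, and then select one member of each pair by a fair coin. Let $W$ count the *mixed* pairs, those with one low and one high entry.

If the list has $N_1$ low and $N_2$ high entries, a given pair is mixed with probability $p=2N_1N_2/(N(N-1))\ge2\eta^2$. Two given pairs are both mixed with probability
$$\frac{4N_1(N_1-1)N_2(N_2-1)}{N(N-1)(N-2)(N-3)}\le p^2\Big(1+\frac{20}N\Big).$$
Hence $\operatorname{Var}W\le11k$, and $P(W<\eta^2k)\le11/(\eta^4k)$.

Condition on the pairs and on the coins of the unmixed pairs. The sum is then a constant plus a uniform subset sum of $W$ numbers, each at least $\delta$. As in Erdős [11], the subsets whose sums lie in a half-open interval of length $\delta$ form an antichain. By Sperner's theorem their total probability is at most $W^{-1/2}$. Covering the given interval by at most $R/\delta+1$ such intervals proves the bound.

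For $S_k$ use independent pairs, so that $W$ is binomial. ∎

Put $R=1+x+y$, $\rho=C_0R$ and $w_j=\min(1,\rho/\sqrt j)$. Let $h_k=E\prod_cw_{|c|}$, where $c$ runs over the cycles of a uniform permutation of $k$ points, and let $h_0=1$. The cycle through a given point has uniform length, so
$$kh_k=\sum_{j=1}^kw_jh_{k-j},\qquad\text{and hence}\qquad H:=\sum_{k\ge0}h_k=\exp\sum_{j\ge1}\frac{w_j}j\le e^4\rho^2 .$$
The recursion first gives $h_k\le H/k$. Splitting it at $j=k/2$ then gives
$$kh_k\le\frac{2H}k\sum_{j\le k/2}\frac\rho{\sqrt j}+\rho\sqrt{2/k}\,H\le \frac{5\rho H}{\sqrt k}.$$

If the right side of (3) lies in $[0,x]\times[0,y]$, then every cycle sum lies in $[-x,y]$. For i.i.d. entries, the cycle sums are independent given the permutation. Thus (3) and Lemma 7 give $q_k\le h_k$. Altogether,
$$q_k\le h_k\le CR^3k^{-3/2}\quad(k\ge1),\qquad U(x)V(y)\le CR^2.\tag{4}$$

### 2.3 The main argument

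By (4) we may assume $n\ge6$. Write $d=d(v)$, $\varepsilon=d+1/n$ and $K=\lceil\varepsilon^{-2/7}\rceil$. Then $K<n/2$. By (3), the probability in the theorem equals $P(D)$, where
$$D=\Big\{\sum_c(v_c)^-\le x\Big\}=\Big\{\sum_c(v_c)^+\le y\Big\}.$$
Let $\ell$ be the length of a longest cycle.

**Step 1: the case $\ell\ge n-K$.** Fix a cycle $c_0$, and let $T^\pm=\sum_{c\ne c_0}(v_c)^\pm$. Since $v_{c_0}=y-x-T^++T^-$, we have
$$\sum_c(v_c)^-=\max(T^-,\ T^++x-y).$$
Therefore $D=\{T^-\le x,\ T^+\le y\}$.

For $k<n/2$, the event $\{\ell=n-k\}$ has probability $1/(n-k)$. Given this event, the points outside the long cycle form a uniform $k$-subset, on which the permutation is uniform. Applying (3) to that subset gives
$$P(D,\ \ell=n-k)=\frac{q_k^v}{n-k},\qquad q_k^v:=P\big((v_{\sigma(1)},\dots,v_{\sigma(k)})\in\mathcal C_k\big).$$

To compare $q_k^v$ with $q_k$, replace $v_{\sigma(i)}$ by an independent $X_i$, in the order $i=k,k-1,\dots,1$. Given the other coordinates, the admissible values of the $i$-th coordinate form an interval, by convexity. The conditional law of $v_{\sigma(i)}$ is within total variation distance $(i-1)/n$ of the empirical law of $v$. Each replacement therefore changes the probability by at most $d+k/n$. It follows that
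$$\Big|nP(D,\ \ell\ge n-K)-\sum_{k=0}^Kq_k\Big|\le\sum_{k=0}^K\Big(\frac{2k}n+k\Big(d+\frac kn\Big)\Big)\le CK^3\varepsilon.\tag{5}$$

**Step 2: the case $\ell<n-K$.** Generate the cycle sums as follows. First sample the cycle lengths $k_1\le\dots\le k_m\le\ell$. Then shuffle $v$ independently and cut it into consecutive blocks of these lengths, in this order.

Let $G$ be the event that every terminal segment of the shuffled list of length at least $\sqrt n$ is spread. The low and the high entries of $v$ each form a fraction at least $2\eta$. Hoeffding's inequality for sampling without replacement [12] gives
$$P(G^c)\le2ne^{-2\eta^2\sqrt n}.$$
Since $E\,2^{\#\text{cycles}}=n+1$, we also have $P(\ell<\sqrt n)\le(n+1)2^{-\sqrt n}$.

Fix cycle lengths with $\ell\ge\sqrt n$, and reveal the blocks in order. Just before block $i\le m$, at least $k_i+\ell\ge2k_i$ entries remain. Whether they form a spread list is determined by the earlier blocks. If they do, Lemma 7 shows that block $i$ has its sum in $[-x,y]$ with conditional probability at most $w_{k_i}$. On $D\cap G$, all these remaining lists are spread and all block sums lie in $[-x,y]$. Hence
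$$P(D\cap G\mid k_1,\dots,k_m,\ell)\le\prod_{i=1}^mw_{k_i}.$$
For $n-k\ge\sqrt n$ this gives
$$P(D\cap G,\ \ell=n-k)\le E\sum_{c_0:\,|c_0|=n-k}\ \prod_{c\ne c_0}w_{|c|}=\frac{\binom nk(n-k-1)!\,k!}{n!}\,h_k=\frac{h_k}{n-k}.$$
We sum over $k>K$ using (4), treating $k\le n/2$ and $k>n/2$ separately, and add the two exceptional probabilities. The result is
$$nP(D,\ \ell<n-K)\le CR^3\big(K^{-1/2}+n^{-1/2}\log n\big).\tag{6}$$

Finally, (2) and (4) give $0\le U(x)V(y)-\sum_{k\le K}q_k\le CR^3K^{-1/2}$. Each of $K^3\varepsilon$, $K^{-1/2}$ and $n^{-1/2}\log n$ is at most $C\varepsilon^{1/7}$. Together with (5) and (6), this proves Theorem 6. ∎

## 3. The unconditioned walk

Let $d_n=d(X_1,\dots,X_n)$. The Dvoretzky–Kiefer–Wolfowitz inequality [14] gives
$$P(d_n>\varepsilon)\le2e^{-n\varepsilon^2/2}.\tag{7}$$
Let $\nu_n$ be the law of $S_n$. The next lemma is a form of Stone's ratio limit theorem [16]. We include a proof, whose idea goes back to Chung and Erdős [6].

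**Lemma 8.** *Assume (A) and (H).*

*(a) $p_n=e^{-o(n)}$.*

*(b) $p_{n+1}/p_n\to1$, and $\nu_n(J)/p_n\to\lambda(J)$ uniformly over the subintervals $J$ of any bounded interval.*

*(c) For each $\varepsilon>0$ there is $C$ such that, for all large $n$ and all $u\ge0$, $\ \nu_n([0,u])\le Ce^{\varepsilon u}p_n$.*

*Proof.* (a) By (H) and non-degeneracy, $X$ takes both signs. For large $M$, the function $\varphi_M(\theta)=E[e^{\theta X};|X|\le M]$ therefore has a minimiser $\theta_M$. These minimisers are bounded, because $\varphi_{M_0}(\theta_M)\le\varphi_M(\theta_M)\le1$ for $M\ge M_0$. If $\theta_M\to\theta$ along a subsequence, Fatou's lemma gives $\liminf\varphi_M(\theta_M)\ge\varphi(\theta)\ge1$ along it. Hence $\varphi_M(\theta_M)\to1$.

The law $\mathbf 1_{\{|u|\le M\}}e^{\theta_Mu}F(du)/\varphi_M(\theta_M)$ is centred and has bounded support. By (A), for large $M$ it is non-lattice or has maximal span at most 1. The local limit theorem for this law gives $p_n\ge c_M\varphi_M(\theta_M)^nn^{-1/2}$ for large $n$. This proves (a).

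(b) Given the multiset of the first $n$ steps, $X_n$ has their empirical law. So by (7), for all intervals $B$ and $J$,
$$|P(X_n\in B,\ S_n\in J)-F(B)\nu_n(J)|\le\varepsilon\nu_n(J)+2e^{-n\varepsilon^2/2}.$$
Take $z\in\operatorname{supp}F$ and $B=(z-r,z+r)$, and write $J^r$ for the open $r$-neighbourhood of $J$. By independence,
$$F(B)\nu_n(J)\le P(X_{n+1}\in B,\ S_{n+1}\in J^r+z),\qquad P(X_{n+1}\in B,\ S_{n+1}\in J)\le F(B)\nu_n(J^r-z).$$
Since $F(B)>0$, for all $\varepsilon,r>0$ there is $c>0$ such that, uniformly in $J$,
$$\nu_n(J)\le(1+\varepsilon)\nu_{n+1}(J^r+z)+O(e^{-cn}),\qquad\nu_{n+1}(J)\le(1+\varepsilon)\nu_n(J^r-z)+O(e^{-cn}).\tag{8}$$

Consider the set of $t\in\mathbb R$ such that for all $\varepsilon,r>0$ there is $c>0$ with
$$\nu_n(J)\le(1+\varepsilon)\nu_n(J^r+t)+O(e^{-cn})\quad\text{uniformly over intervals }J.\tag{9}$$
This set is closed and stable under addition. By (8) it contains all differences of points of $\operatorname{supp}F$. By (A) it therefore contains $\mathbb G$. By (a), the error terms are $o(p_n)$.

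If $\mathbb G=\mathbb Z$, apply (9) to singletons with $r<1$ to get $\nu_n(\{j\})/p_n\to1$ for each $j$. If $\mathbb G=\mathbb R$, (9) shows that the measures $\nu_n/p_n$ are locally bounded and that each vague limit point is translation invariant. The normalisation on $[0,1)$ identifies the limit as $\lambda$. Uniformity over subintervals follows by monotonicity. Then (8), with $\varepsilon,r\downarrow0$, gives $p_{n+1}/p_n\to1$.

(c) For $u\ge3$, use (9) with $J=[3,u]$, $r=1$ and $t=-2$. Together with (a) and (b), this gives
$$\nu_n([0,u])\le Cp_n+(1+\varepsilon)\nu_n([0,u-1]).$$
Iterating proves (c). ∎

## 4. Proofs of Theorem 1, Theorem 3(a) and Corollary 2

Let $\mathcal G_n$ be generated by the multiset $\{X_1,\dots,X_n\}$. Given $\mathcal G_n$, the steps are in uniformly random order. On $\{x+S_n\ge0\}$ put
$$\Delta_n=\big|nP(\tau_x>n\mid\mathcal G_n)-U(x)V(x+S_n)\big|.$$
We claim that for every $\varepsilon>0$, uniformly in $x\le L$,
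$$E\big[e^{-\varepsilon(x+S_n)}\Delta_n;\ x+S_n\ge0\big]=o(p_n).\tag{10}$$

Fix $r\in(0,d_0]$. On $\{d_n\le r\}$, Theorem 6 gives $\Delta_n\le C(1+2x+S_n)^3(r+1/n)^{1/7}$. By Lemma 8(b) and (c), this event contributes at most $C'(r+1/n)^{1/7}p_n$, with $C'$ independent of $r$. On $\{d_n>r\}$ the integrand is $O(n)$, so this event contributes $o(p_n)$ by (7) and Lemma 8(a). Letting $r\downarrow0$ proves (10).

**Proof of Theorem 1.** By (10), it suffices to show that
$$p_n^{-1}E[(gV)(x+S_n);\ x+S_n\ge0]\to\int_{[0,\infty)} gV\,d\lambda.$$
This follows from Lemma 8(b) on compact sets, with Lemma 8(c) controlling the tail. For the uniform statement, write
$$\mathbf 1_IV=\int_{[0,L]}\mathbf 1_{I\cap[u,\infty)}\,dV(u),$$
where $dV$ has mass $V(0)$ at zero, and use the uniformity in Lemma 8(b). ∎

**Proof of Theorem 3(a).** On $\mathcal G_n$, the measures $Q_n$ and $\widetilde Q_n$ have densities proportional to
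$$\frac n{p_n}\mathbf 1_I(x+S_n)P(\tau_x>n\mid\mathcal G_n)\qquad\text{and}\qquad\frac{U(x)}{p_n}(\mathbf 1_IV)(x+S_n).$$
By (10), the $L^1$ distance between these functions tends to zero. Their integrals have a common positive limit. ∎

We next record some identities valid under (N). Splitting at the last time at which $\overline S$ is attained, and reversing the first piece, gives $P(\overline S\le y)=V(y)P(S_k<0\text{ for all }k\ge1)$. Letting $y\to\infty$ here and in (2), we get $V(\infty)<\infty$ and
$$P(\overline S\le y)=\frac{V(y)}{V(\infty)},\qquad E\tau_x=U(x)V(\infty).\tag{11}$$
Under (N), Theorem 1 therefore reads
$$P(E_n)\sim c_I\,E\tau_x\,\frac{p_n}n.\tag{12}$$

**Proof of Corollary 2.** (a) The function $\varphi$ is lower semicontinuous and tends to infinity at $\pm\infty$, so it has a minimiser $\theta_*$. The tilted law satisfies (A) and (H). Since $P(E_n)=\varphi(\theta_*)^nE^*[e^{-\theta_*S_n};E_n]$, the claim is Theorem 1 with $g(y)=\mathbf 1_I(y)e^{\theta_*(x-y)}$.

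(b) Apply Theorem 1 at time $n-1$ with $g(y)=P(X<-y)$. By (11), with $X$ independent of $\overline S$,
$$\frac n{p_n}P(\tau_x=n)\to E\tau_x\int P(\overline S\le y<-X)\,\lambda(dy)=E\tau_x\;E(\overline S+X)^-.$$
The variable $W=(\overline S+X)^+$ has the law of $\overline S$, and $|W-\overline S|\le|X|$. Hence
$$E(W-\overline S)=\lim_{M\to\infty}E(W\wedge M-\overline S\wedge M)=0.$$
Since $W-\overline S=X+(\overline S+X)^-$, we get $E(\overline S+X)^-=|EX|$. ∎

## 5. Proof of Theorem 3(b)

Write
$$T_n=\{x+S_n\in J,\ (X_n,\dots,X_{n-m+1})\in B\},\qquad T=\{Y\in J,\ (\zeta_1,\dots,\zeta_m)\in B\}.$$
Fix $t>0$ and $k\ge0$. Let $\Gamma\subset\{\tau_x>k,\ \kappa^t>k\}$ be an event determined by $X_1,\dots,X_k$. We claim that
$$Q_n(\Gamma\cap T_n)\to\frac{E[U(x+S_k);\Gamma]}{U(x)}\,P(T).\tag{13}$$

First let $B$ be bounded. Condition on the first $k$ steps and on $(X_n,\dots,X_{n-m+1})=z\in B$. Let $s_0=0,s_1,\dots,s_m$ be the partial sums of $z$. The middle part of the path starts from $x+S_k\in[0,x+kt]$. It must stay nonnegative and end in the interval
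$$\big(J\cap[\max_{i\le m}s_i,\infty)\big)-s_m .$$
These intervals lie in a fixed bounded subset of $[0,\infty)$. By the uniform part of Theorem 1 and by $p_{n-k-m}\sim p_n$, the conditional probability is
$$\frac{p_n}n\Big(U(x+S_k)\int_J\mathbf 1\{\max_{i\le m}s_i\le y\}\,V(y-s_m)\,\lambda(dy)+o(1)\Big),$$
uniformly in the conditioning. By (11) and the Markov property,
$$E\big[V(y-S_m);\ \max_{0\le i\le m}S_i\le y,\ (X_i)_{i\le m}\in B\big]=V(\infty)\,P\big(\overline S\le y,\ (X_i)_{i\le m}\in B\big).$$
Integrating and dividing by (12) proves (13) for bounded $B$.

The case $k=0$, $J=I$, $B=[-M,M]^m$ shows that the last $m$ steps are tight under $Q_n$. Hence (13) holds for every Borel set $B$.

Now let $\Gamma_t=\{(X_1,\dots,X_{j-1})\in A,\ \tau_x\ge j,\ \kappa^t\ge j\}$. Apply (13) to $\Gamma_t$ with $k=j-1$, and to $\Gamma_t\cap\{X_j\le t,\ \tau_x>j\}$ with $k=j$, and subtract. The inner limit in the theorem equals
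$$\frac{E[D_t(x+S_{j-1});\Gamma_t]}{U(x)}\,P(T),\qquad D_t(u)=U(u)-E[U(u+X);\,-u\le X\le t].$$
The first-step equation for $E\tau_u$, combined with (11), is
$$U(u)=\frac1{V(\infty)}+E[U(u+X);X\ge-u].$$
Thus $D_t(u)\downarrow1/V(\infty)$ as $t\to\infty$. Also $0\le D_t\le U$ and $E[U(x+S_{j-1});\tau_x\ge j]\le U(x)$. By dominated convergence, the outer limit is
$$\frac{P\big((X_1,\dots,X_{j-1})\in A,\ \tau_x\ge j\big)}{U(x)V(\infty)}\,P(T)=P(\kappa=j,\ \xi\in A)\,P(T).\qquad∎$$

## 6. Proofs of Theorem 4 and Corollary 5

Define the random measure $\Lambda_n(J)=nF(J-S_{n-1})/p_n$.

**Proof of Theorem 4.** We compare densities with respect to counting measure in $j$ times the law of an i.i.d. sequence. We evaluate these densities at $(X_1,X_2,\dots)$, so that they become random variables under $P$. Put
$$M_{j,n}=\max_{j-1\le i\le n-1}(S_i-S_{j-1}),\qquad M_j=\sup_{i\ge j-1}(S_i-S_{j-1}).$$
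By definition, $(\kappa,Z)$ has density
$$\psi(j)=\frac{\mathbf 1\{\tau_x\ge j\}\ \lambda(I\cap[M_j,\infty))}{c_I\,E\tau_x}.$$
Integrating out the largest step shows that, under $Q_n$, the pair $(\kappa_n,\widehat X^n)$ has density
$$\psi_n(j)=\frac{\mathbf 1\{\tau_x\ge j\}\,F(B_{j,n})}{P(E_n)}\quad(j\le n),\qquad\psi_n(j)=0\quad(j>n).$$
Here $B_{j,n}$ is the set of $w$ satisfying
$$x+S_{n-1}+w\in I\cap[M_{j,n},\infty),\qquad w>X_i\ \ (i<j),\qquad w\ge X_i\ \ (j\le i<n).$$

Under (N), almost surely $\limsup S_n/n<0$ and $\max_{i\le n}X_i^+=o(n)$. So for each $j$, almost surely for all large $n$, we have $M_{j,n}=M_j$ and the first condition on $w$ implies the other two. By (12), almost surely for all large $n$,
$$\psi_n(j)=(1+o(1))\,\frac{\mathbf 1\{\tau_x\ge j\}\ \Lambda_n\big((I\cap[M_j,\infty))-x\big)}{c_I\,E\tau_x}.\tag{14}$$

The total variation distance in (i) equals
$$\tfrac12\sum_jE\big|\psi_n(j)-E[\psi(j)\mid X_1,\dots,X_{n-1}]\big|.$$
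By martingale convergence, it tends to zero if and only if $\sum_jE|\psi_n(j)-\psi(j)|\to0$. Both $\psi_n$ and $\psi$ are probability densities. By Scheffé's lemma, (i) is therefore equivalent to
$$\psi_n(j)\to\psi(j)\ \text{ in probability, for all }j,\ x,\ I.\tag{15}$$

*(ii) implies (i).* By monotonicity, the convergence in (ii) is uniform over the subintervals of a bounded interval. Then (14) gives (15).

*(i) implies (ii).* It suffices to treat $J$ with $\lambda(J)>0$. The remaining cases are trivial if $\mathbb G=\mathbb Z$, and follow by monotonicity if $\mathbb G=\mathbb R$.

Choose $x$ so that $I=x+J\subset[0,\infty)$, and take $j=1$. The event $G=\{M_1=0\}=\{\overline S=0\}$ has positive probability by (11). Fix $\varepsilon>0$ and let $A_n=\{|\Lambda_n(J)-\lambda(J)|>\varepsilon\}$. By (14) and (15), $P(G\cap A_n)\to0$.

The event $A_n$ belongs to $\mathcal T_n=\sigma(S_{n-1},S_n,\dots)$. Reverse martingale convergence and the Hewitt–Savage zero–one law give $P(G\mid\mathcal T_n)\to P(G)$ in $L^1$. Hence $P(G\cap A_n)=P(G)P(A_n)+o(1)$, and so $P(A_n)\to0$. ∎

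**Proof of Corollary 5.** In both cases (N) holds. We use the following case of a result of Denisov, Dieker and Shneer [7, Corollary 2.1].

> Let $EX=-a<0$ and $E|X|^\gamma<\infty$ with $1<\gamma\le2$. Put $h(u)=P(u<X+a\le u+1)$. Suppose that $\sup_{u'\ge u}h(u')=O(h(u))$, that $u^\gamma h(u)$ is O-regularly varying or belongs to the class $\mathcal Sd$ of subexponential densities, and that $h(u-t)\sim h(u)$ uniformly in $0\le t\le u^{1/\gamma}$. Then $P(0<S_n\le1)\sim nh(an)$.

In our setting $h\sim f$. In case (a) we may take $\gamma\le2$, and the conditions follow from regular variation. In case (b) with $\alpha<1/2$ they hold with $\gamma=2$, since Weibull-type functions belong to $\mathcal Sd$ and $u^{\alpha-1}\sqrt u\to0$. By Lemma 8(b), $p_n\sim nf(an)$ in both cases. So for $\lambda(J)>0$, almost surely,
$$\Lambda_n(J)\sim\lambda(J)\,\frac{f(-S_{n-1})}{f(an)}.$$
The last ratio tends to 1 in probability, by the law of large numbers in case (a) and by the central limit theorem in case (b). Thus (ii) holds, and hence (i).

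Now let $\alpha\ge1/2$ in case (b). There are constants $c_n$ such that
$$\log\Lambda_n([0,1))=c_n-|S_{n-1}|^\alpha+o(1)\quad\text{almost surely}.$$
By the central limit theorem, $n^{1/2-\alpha}\big(|S_{n-1}|^\alpha-(an)^\alpha\big)$ has a non-degenerate Gaussian limit. Since $n^{1/2-\alpha}\le1$, the variable $\log\Lambda_n([0,1))$ cannot converge in probability to a constant. So (ii) fails, and hence so does (i). ∎
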